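\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\subjclass[2020]{Primary: 11A25, Secondary: 11N25}
\title{Counting near-perfect numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Cc}{\mathcal{C}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A natural number is called \emph{$k$-near-perfect} if it is the sum of its proper divisors with at most $k$ of them omitted. Let $N_k(x)$ count these numbers in $[1,x]$. We first show that
\[ N_1(x)\le x^{1/2+o(1)}, \]
improving the exponent $3/4$ of Anavi, Pollack, and Pomerance.

We then prove that for every fixed $k$, all but a power-saving number of the $k$-near-perfect numbers come from smaller ones by a simple construction. This gives the first power-saving bounds for $k=2$ and $k=3$, namely $N_2(x)\le x^{2/3+o(1)}$ and $N_3(x)\le x^{5/6+o(1)}$. It also gives an asymptotic formula for $N_k(x)$ for every $k\ge4$. Such a formula was known for $4\le k\le 11$.

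Lastly, we answer a question of Wang and Zelinsky by showing that the strongly pseudoperfect numbers have density zero.
\end{abstract}
\maketitle

\section{Introduction}

In 1965, Sierpi\'nski \cite{Si} introduced the \emph{pseudoperfect numbers}, those $n$ that are the sum of some of their proper divisors. Equivalently, there is a set $D$ of proper divisors of $n$ with
\begin{equation}\label{eq:rep} \sigma(n)=2n+\sum_{d\in D}d. \end{equation}
We call \eqref{eq:rep} a \emph{representation} of $n$, and we say that the elements of $D$ are \emph{omitted}. Write $\kappa(n)$ for the least possible size of $D$. Thus $\kappa(n)=0$ when $n$ is perfect, while $12=1+2+3+6$ shows that $\kappa(12)=1$.

Every multiple of $6$ is pseudoperfect, but there are only $x^{o(1)}$ perfect numbers up to $x$ \cite{Wi}. Pollack and Shevelev \cite{PS} proposed studying the ground between these extremes. Say that $n$ is \emph{$k$-near-perfect} if $\kappa(n)\le k$, and put
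\[ N_k(x):=\#\{n\le x: n\text{ is $k$-near-perfect}\}. \]
They proved that $N_1(x)\le x^{5/6+o(1)}$, and Anavi, Pollack, and Pomerance \cite{APP} lowered the exponent to $3/4$. Cohen, Cordwell, Epstein, Kwan, Lott, and Miller \cite{CCEKLM} found the order of magnitude of $N_k(x)$ for every $k\ge4$, and they obtained an asymptotic formula for $4\le k\le11$. For $k=2$ and $k=3$, no bound better than $x^{1-o(1)}$ seems to have been known.

Our first theorem improves the estimate for $k=1$.

\begin{thm}\label{thm:one} As $x\to\infty$, we have $N_1(x)\le x^{1/2+o(1)}$. \end{thm}

\begin{rmk} Every even solution of $\sigma(n)=2n+2$ is counted by $N_1$. The best exponent that we know of for this one equation is also $1/2$; see \cite{APP}. \end{rmk}

A new phenomenon appears for larger $k$. Suppose that $m$ is pseudoperfect and that $p$ is a prime not dividing $m$. Inserting a representation of $m$ into the last term of $\sigma(mp)=\sigma(m)+p\sigma(m)$, we obtain a representation of $mp$. Hence
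\begin{equation}\label{eq:regular} \kappa(mp)\le \tau(m)+\kappa(m). \end{equation}
We call a pseudoperfect number \emph{regular} if it can be written as such a product $mp$ with equality in \eqref{eq:regular}, and \emph{sporadic} otherwise. Neither $1$ nor a prime power is pseudoperfect, so $\tau(m)\ge4$ in \eqref{eq:regular}. Consequently, every $3$-near-perfect number is sporadic.

\begin{thm}\label{thm:sporadic} Fix $k\ge2$. As $x\to\infty$, the number of sporadic $k$-near-perfect numbers in $[1,x]$ is at most
\[ x^{1-\frac{1}{3k-3}+o(1)}. \]
In particular, $N_2(x)\le x^{2/3+o(1)}$ and $N_3(x)\le x^{5/6+o(1)}$.
\end{thm}

From this we deduce the asymptotic behavior of $N_k(x)$ for all of the remaining values of $k$.

\begin{cor}\label{cor:asymptotic} Fix $k\ge4$. Let $r$ be the largest integer with $4(2^r-1)\le k$, and let $\Cc_k$ be the set of pseudoperfect $c$ with $\kappa(c)+(2^r-1)\tau(c)\le k$. As $x\to\infty$,
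\[ N_k(x)\sim \Bigg(\sum_{c\in\Cc_k}\frac1c\Bigg)\frac{x(\log\log x)^{r-1}}{(r-1)!\,\log x}. \]
\end{cor}

In the new range $k\ge12$, the set $\Cc_k$ has at most fourteen elements, which we list at the end of \S\ref{sec:sporadic}. For example, $N_{12}(x)\sim \frac{x\log\log x}{6\log x}$. Our results do not determine the true size of $N_k(x)$ for $k\le3$, and we do not expect the exponents in Theorems \ref{thm:one} and \ref{thm:sporadic} to be sharp.

The proof of Theorem \ref{thm:one} follows a plan that goes back to Pomerance's work on Lehmer's problem \cite{Pom} and was carried over to $\sigma$ in \cite{APP}. One shows that no prime factor of $n$ is much larger than the part of $n$ preceding it, finds a divisor of convenient size, and recovers the rest of $n$ from a congruence. In \cite{APP}, the residue of $\sigma(n)$ modulo $n$ is fixed in advance, and summing over the possible omitted divisors is costly. Lemma \ref{lem:unit} below avoids that sum. It is also uniform in any other omitted divisors whose complementary divisors are already known, which is what we need for Theorem \ref{thm:sporadic}.

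The first step of this plan applies to another class of numbers. Call $n$ \emph{strongly pseudoperfect} if $2n$ is the sum of a set of divisors of $n$ that is closed under $d\mapsto n/d$. Wang and Zelinsky \cite[\S4]{WZ} ask whether these numbers have positive density. Our last theorem shows that they do not.

\begin{thm}\label{thm:strong} For large $x$, the number of strongly pseudoperfect $n\le x$ is
\[ \ll \frac{x\log\log\log x}{\log x}. \]
\end{thm}

\subsection*{Notation} The letter $p$ always denotes a prime. We write $\tau(n)$ for the number of divisors of $n$, $\omega(n)$ for the number of its distinct prime factors, and $\rad(n)$ for their product. We put $h(n):=\sigma(n)/n=\sum_{d\mid n}1/d$. The notation $c\parallel n$ means that $c$ is a \emph{unitary} divisor of $n$, i.e., that $c\mid n$ and $\gcd(c,n/c)=1$. The number $1$ counts as squarefull. If
\[ n=p_1^{f_1}\cdots p_\ell^{f_\ell}\quad\text{with}\quad p_1<\dots<p_\ell, \]
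then $n_i:=p_1^{f_1}\cdots p_i^{f_i}$ for $0\le i\le\ell$, so that $n_0=1$. The \emph{cofactors} of the representation \eqref{eq:rep} are the numbers $n/d$ with $d\in D$. Listing them as $e_1<\dots<e_j$, we can rewrite \eqref{eq:rep} as
\begin{equation}\label{eq:cofactors} h(n)=2+\frac1{e_1}+\dots+\frac1{e_j}. \end{equation}
Implied constants and $o(1)$ terms may depend on $k$. They are uniform in all other parameters unless a subscript indicates otherwise. We use without comment the bound $\tau(m)\le x^{o(1)}$ for $m\le x^2$.

\section{Proof of Theorem \ref{thm:one}}

We need three known estimates. The first is a theorem of Wirsing \cite{Wi}.

\begin{lem}\label{lem:wirsing} Uniformly in the real number $\beta$, there are at most $x^{o(1)}$ integers $n\le x$ with $h(n)=\beta$. \end{lem}

The second is due to Pollack \cite{Pol}.

\begin{lem}\label{lem:gcd} For each $\epsilon>0$ and all $t\ge1$, we have $\sum_{c\le t}\gcd(c,\sigma(c))\ll_\epsilon t^{1+\epsilon}$. \end{lem}

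The third is a standard application of Rankin's trick.

\begin{lem}\label{lem:rad} Uniformly for $Z\ge1$, there are at most $x^{o(1)}Z$ integers $c\le x$ with $\rad(c)\le Z$. \end{lem}

\begin{proof} Let $\epsilon>0$. The number of $c\le x$ with a given radical $R$ is at most
\[ \sum_{\rad(c)=R}(x/c)^\epsilon=x^\epsilon\prod_{p\mid R}\frac1{p^\epsilon-1}\ll_\epsilon x^\epsilon, \]
since only the primes $p<2^{1/\epsilon}$ contribute factors exceeding $1$. Now sum over $R\le Z$.
\end{proof}

The next lemma is our main counting device. Notice that $e$ is not fixed and that $\alpha$ may have large height.

\begin{lem}\label{lem:unit} Let $c\le x$ be a natural number, and let $\alpha$ be a rational number with $\alpha c\in\mathbf{Z}$. The number of $b\le x/c$ coprime to $c$ for which
\[ h(bc)=\alpha+\frac1e\quad\text{for some natural number $e$} \]
is at most
\[ x^{o(1)}\left(1+\frac{x\gcd(c,\sigma(c))}{c^2}\right). \]
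\end{lem}

\begin{proof} Put $A:=\alpha c$, and write $h(b)=v/u$ in lowest terms, so that $u\le b\le x/c$. Since $h(bc)=h(b)h(c)$, multiplying the given equation by $cu$ yields
\[ \sigma(c)v-Au=\frac{cu}{e}. \]
Thus $cu/e$ is an integer, and it divides $cu$. Write $cu/e=sw$, where $s\mid c$ and $w\mid u$. Then $w\mid\sigma(c)v$. As $u$ and $v$ are coprime, it follows that $w\mid\sigma(c)$. So there are at most $\tau(c)\tau(\sigma(c))\le x^{o(1)}$ possibilities for the pair $(s,w)$.

Fix such a pair, and write $u=wu'$. Then
\begin{equation}\label{eq:linear} \frac{\sigma(c)}{w}\,v-Au'=s. \end{equation}
The number $g:=\gcd(\sigma(c)/w,A)$ divides $s$, and so $g\mid\gcd(c,\sigma(c))$. By \eqref{eq:linear}, $u'$ lies in a single residue class modulo $\sigma(c)/(wg)$. Since $u'\le x/(cw)$, the number of possibilities for $u'$ is at most
\[ 1+\frac{xg}{c\,\sigma(c)}\le1+\frac{x\gcd(c,\sigma(c))}{c^2}. \]
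Each $u'$ determines $v$, and hence $h(b)$. Lemma \ref{lem:wirsing} then leaves at most $x^{o(1)}$ choices for $b$.
\end{proof}

We will use Lemma \ref{lem:unit} in the following form.

\begin{prop}\label{prop:count} Fix $k\ge1$, and let $Y,Z\ge1$. Consider the $n\le x$ that have a representation \eqref{eq:cofactors} with $1\le j\le k$, together with a unitary divisor $c$ satisfying
\[ c\ge Y,\qquad \rad(c)\le Z,\qquad e_i\mid c\quad\text{for all $i<j$}. \]
The number of such $n$ is at most $x^{o(1)}(Z+x/Y)$.
\end{prop}

\begin{proof} Given $c$, there are at most $(\tau(c)+1)^k\le x^{o(1)}$ possibilities for $\alpha:=2+\sum_{i<j}1/e_i$, and $\alpha c$ is an integer for each of them. By Lemma \ref{lem:unit}, the number of $n$ is at most
\[ x^{o(1)}\Bigg(\sum_{\substack{c\le x\\ \rad(c)\le Z}}1+x\sum_{Y\le c\le x}\frac{\gcd(c,\sigma(c))}{c^2}\Bigg). \]
The first sum is at most $x^{o(1)}Z$, by Lemma \ref{lem:rad}. The second is at most $x^{o(1)}/Y$, by Lemma \ref{lem:gcd} and a dyadic decomposition.
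\end{proof}

It remains to produce a suitable $c$. It is well known that inequalities of the shape $p_{i+1}\le Ln_i$ force the divisors of $n$ to be closely spaced; see Tenenbaum \cite{Te}. Unitary divisors need not be closely spaced, since $n$ may contain high prime powers. The next lemma makes up for this by measuring $c$ by its radical.

\begin{lem}\label{lem:dense} Let $L>1$ and $1\le Y\le n$. Suppose that $p_{i+1}\le Ln_i$ whenever $0\le i<\ell$ and $n_i\le Y$. Then there is a $b\parallel n$ with $b\le Y$ and $\rad(n/b)\le Ln/Y$. \end{lem}

\begin{proof} We prove the following by induction on $i$: If $1\le y\le Y$ and $y<Ln_i$, then there is a $b\parallel n_i$ with
\[ b\le y\quad\text{and}\quad\rad(n_i/b)\le Ln_i/y. \]
The lemma is the case $i=\ell$, $y=Y$.

For $i=0$, take $b=1$. Now assume the claim for some $i<\ell$, write $n_{i+1}=n_ip^f$, and suppose that $1\le y\le Y$ and $y<Ln_{i+1}$.
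\begin{enumerate}
\item If $y<Ln_i$, we keep the $b$ supplied by the induction hypothesis. It satisfies $\rad(n_{i+1}/b)=p\rad(n_i/b)\le Ln_{i+1}/y$.
\item If $y\ge Ln_i$ and $p^f\le y$, we apply the induction hypothesis to $y/p^f$ to obtain a divisor $b'$, and we take $b=b'p^f$. Then $b\le y$, and $\rad(n_{i+1}/b)=\rad(n_i/b')\le Ln_{i+1}/y$.
\item If $y\ge Ln_i$ and $p^f>y$, we take $b=n_i$. Here $n_i\le y\le Y$, and so $\rad(n_{i+1}/b)=p\le Ln_i<Ln_{i+1}/y$.
\end{enumerate}
This completes the induction.
\end{proof}

The following observation appears, in slightly different language, in \cite[\S3]{CCEKLM}. We call a representation of $n$ \emph{minimal} if it omits exactly $\kappa(n)$ divisors.

\begin{lem}\label{lem:notall} Suppose that $n=mp$ is sporadic, where $p\nmid m$. Then a minimal representation of $n$ cannot omit every divisor of $m$. \end{lem}

\begin{proof} Suppose that it does. The other omitted divisors are the numbers $pd$, where $d$ runs over a set $D'$ of proper divisors of $m$. Subtracting $\sigma(m)$ from \eqref{eq:rep} and dividing by $p$, we find that $\sigma(m)=2m+\sum_{d\in D'}d$. So $m$ is pseudoperfect, and $\kappa(n)=\tau(m)+\#D'\ge\tau(m)+\kappa(m)$. Thus $n$ is regular, a contradiction.
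\end{proof}

Call $n$ \emph{exceptional} if it is the product of a perfect number and a squarefull number. There are $O(x^{1/2})$ squarefull numbers up to $x$. So by Lemma \ref{lem:wirsing}, there are at most $x^{1/2+o(1)}$ exceptional $n\le x$.

\begin{prop}\label{prop:split} Let $n\le x$ be sporadic and not exceptional. Suppose that $1\le Y\le n$ and that $h(n)<2+1/Y$. Then there is a $b\parallel n$ with
\[ b\le Y\quad\text{and}\quad\rad(n/b)\le\frac{3n\log x}{Y}. \]
\end{prop}

\begin{proof} We verify the hypothesis of Lemma \ref{lem:dense} with $L=3\log x$. Let $a:=n_i$, where $i<\ell$ and $a\le Y$, and put $q:=n/a$. Since $h(a)\le h(n)<2+1/a$ and $ah(a)$ is an integer, we have $h(a)\le2$.

Suppose that $h(a)=2$, and take a minimal representation of $n$. By \eqref{eq:cofactors}, each cofactor exceeds $Y$, and so does not divide $a$. In other words, no omitted divisor is a multiple of $q$. But the divisors of $n$ that are not multiples of $q$ add up to
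\[ \sigma(n)-q\sigma(a)=\sigma(n)-2n. \]
So all of them are omitted. If there were a prime $p\parallel q$, then every divisor of $n/p$ would be omitted, contrary to Lemma \ref{lem:notall}. Hence $q$ is squarefull and $n$ is exceptional, which we have excluded.

Therefore $h(a)\le2-1/a$. Since $h(n)\ge2$, we get
\[ h(q)\ge\Big(1-\frac1{2a}\Big)^{-1}>\exp\Big(\frac1{2a}\Big). \]
On the other hand,
\begin{equation}\label{eq:rough} h(n/n_i)<\prod_{p\mid n/n_i}\Big(1+\frac1{p-1}\Big)\le\exp\Big(\frac{\omega(n)}{p_{i+1}-1}\Big). \end{equation}
Thus $p_{i+1}-1<2a\omega(n)$. As $\omega(n)\le\log x/\log2$, this gives $p_{i+1}\le2a\omega(n)\le Ln_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}] Let $n\le x$ be $1$-near-perfect, and hence sporadic. We may assume that $n>x^{1/2}$ and that $n$ is not exceptional. In particular, $n$ is not perfect, and so $h(n)=2+1/e$ for some $e\mid n$. By Lemma \ref{lem:wirsing}, the values $e\le x^{1/2}$ account for at most $x^{1/2+o(1)}$ integers $n$.

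If $e>x^{1/2}$, then Proposition \ref{prop:split} applies with $Y=n/x^{1/2}\le x^{1/2}$. The resulting unitary divisor $c:=n/b$ satisfies
\[ c\ge x^{1/2}\quad\text{and}\quad\rad(c)\le3x^{1/2}\log x. \]
By Proposition \ref{prop:count} with $k=1$, there are at most $x^{1/2+o(1)}$ such $n$.
\end{proof}

\section{Proofs of Theorem \ref{thm:sporadic} and Corollary \ref{cor:asymptotic}}\label{sec:sporadic}

\subsection{Sporadic numbers}
Two further lemmas are required. The first disposes of numbers with a large prime factor, by an argument of Pollack and Shevelev \cite{PS}.

\begin{lem}\label{lem:largeprime} Fix $k$, and let $1\le Y\le x$. At most $x^{1+o(1)}/Y$ sporadic $k$-near-perfect numbers $n\le x$ have a prime factor $p>Y$. \end{lem}

\begin{proof} There are $O(x/Y)$ integers $n\le x$ with $p^2\mid n$ for some $p>Y$. So suppose that $n=mp$, where $p\nmid m$ and $m\le x/Y$. Take a minimal representation of $n$. Reducing \eqref{eq:rep} modulo $p$ shows that $p$ divides
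\[ \sigma(m)-\sum_{d\in D,\ d\mid m}d. \]
This integer is positive, by Lemma \ref{lem:notall}, and it does not exceed $x^2$. Given $m$, it has at most $(\tau(m)+1)^k$ possible values, each with $O(\log x)$ prime factors. Thus each $m$ gives rise to at most $x^{o(1)}$ primes $p$.
\end{proof}

The second replaces Lemma \ref{lem:unit} when several cofactors are unknown but all of them are large.

\begin{lem}\label{lem:farey} Let $c$ be a natural number, let $\alpha$ be real, and let $\delta>0$ and $1\le B\le x$. The number of $b\le B$ coprime to $c$ with $\alpha\le h(bc)\le\alpha+\delta$ is at most $x^{o(1)}(1+B^2\delta)$. \end{lem}

\begin{proof} The fraction $h(b)$ lies in a fixed interval of length $\delta/h(c)\le\delta$. Distinct fractions with denominators at most $B$ differ by at least $B^{-2}$, so $h(b)$ has at most $1+B^2\delta$ possible values. Apply Lemma \ref{lem:wirsing} to each.
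\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sporadic}] Put
\[ Y:=x^{1/(3k-3)}, \]
so that $Y\le x^{1/3}$, and take $x$ large enough that $Y\ge k$. Our goal is the bound $x^{1+o(1)}/Y$. Let $n\le x$ be sporadic, with a minimal representation having cofactors $e_1<\dots<e_j$, where $j\le k$. By Theorem \ref{thm:one}, our count of exceptional numbers, and Lemmas \ref{lem:rad} and \ref{lem:largeprime}, we may assume that
\begin{enumerate}
\item $j\ge2$ and $n$ is not exceptional,
\item $\rad(n)>x/Y$, and in particular $n>Y$,
\item every prime factor of $n$ is at most $Y$.
\end{enumerate}

Suppose first that $e_1>Y^2$. Then
\[ 2<h(n)<2+k/Y^2\le2+1/Y. \]
By Proposition \ref{prop:split}, we can write $n=bc$ with $\gcd(b,c)=1$, $b\le Y$, and $\rad(c)\le3x(\log x)/Y$. Lemma \ref{lem:rad} allows at most $x^{1+o(1)}/Y$ values of $c$. For each of them, Lemma \ref{lem:farey}, with $\alpha=2$, $\delta=k/Y^2$, and $B=Y$, allows at most $x^{o(1)}$ values of $b$. So this case contributes an acceptable amount.

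From now on, suppose that $e_1\le Y^2$. Let $t$ be the largest index with $1\le t\le j-1$ and $e_t\le Y^3$. Let $c_0$ be the largest divisor of $n$ composed of primes dividing $e_1\cdots e_t$. Then $c_0\parallel n$, each of $e_1,\dots,e_t$ divides $c_0$, and
\begin{equation}\label{eq:c0} \rad(c_0)\le e_1\cdots e_t\le Y^{2+3(k-2)}=x/Y. \end{equation}

Consider the case $t=j-1$. If $c_0\ge Y$, put $c:=c_0$. If not, multiply $c_0$ by the remaining prime power components of $n$, one at a time, and let $c$ be the first product that is at least $Y$. This product exists by (ii), and (iii) shows that its radical is at most $Y^2\le x/Y$. In either event, $c\parallel n$, each of $e_1,\dots,e_{j-1}$ divides $c$, and
\[ c\ge Y\quad\text{and}\quad\rad(c)\le x/Y. \]
Proposition \ref{prop:count} bounds the number of these $n$ by $x^{1+o(1)}/Y$.

Finally, consider the case $t<j-1$, in which $e_{t+1}>Y^3$. Starting from $n$, remove the prime power components of $n/c_0$, one at a time, and let $c$ be the first quotient with $\rad(c)\le x/Y$. This quotient exists by \eqref{eq:c0}, and by (ii) at least one component is removed. The last removal divides the radical by a prime $p\le Y$. Hence
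\begin{equation}\label{eq:window} c_0\mid c,\qquad c\parallel n,\qquad x/Y^2<\rad(c)\le x/Y. \end{equation}
Given $c$, there are at most $x^{o(1)}$ possibilities for $\alpha:=2+\sum_{i\le t}1/e_i$. Moreover, $\alpha\le h(n)\le\alpha+k/Y^3$. We apply Lemma \ref{lem:farey} with $B=x/c$ and sum over the $c$ permitted by \eqref{eq:window}. Using Lemma \ref{lem:rad}, we find that the number of $n$ in this case is at most
\[ x^{o(1)}\Bigg(\sum_{\substack{c\le x\\ \rad(c)\le x/Y}}1+\frac{x^2}{Y^3}\sum_{c>x/Y^2}\frac1{c^2}\Bigg)\le\frac{x^{1+o(1)}}{Y}. \qedhere \]
\end{proof}

\subsection{The asymptotic formula}
We recall Landau's theorem \cite[Theorem 437]{HW}.

\begin{lem}\label{lem:landau} Fix $r\ge1$. The number of squarefree $q\le x$ with $\omega(q)=r$ is asymptotic to
\[ F_r(x):=\frac{x(\log\log x)^{r-1}}{(r-1)!\,\log x}. \]
\end{lem}

\begin{proof}[Proof of Corollary \ref{cor:asymptotic}] Let $c$ be pseudoperfect, and let $q$ be squarefree and coprime to $c$. Iterating \eqref{eq:regular} gives
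\begin{equation}\label{eq:iterate} \kappa(cq)\le\kappa(c)+(2^{\omega(q)}-1)\tau(c). \end{equation}
Conversely, we can remove primes from a regular number, as in the definition, until a sporadic number remains. So every pseudoperfect number has the form $cq$, with $c$ sporadic and with equality in \eqref{eq:iterate}. If this number is $k$-near-perfect, then $\kappa(c)\le k$. Since $\tau(c)\ge4$, we also have $\omega(q)\le r$, and $\omega(q)=r$ is possible only when $c\in\Cc_k$.

We prove the upper bound first. Theorem \ref{thm:sporadic} and partial summation show that $\sum1/c$, taken over the sporadic $k$-near-perfect numbers, converges. They also show that the terms $c>x^{1/2}$ contribute $O(x^{-\eta})$ for some $\eta=\eta(k)>0$. These $c$ therefore account for $O(x^{1-\eta})$ products $cq\le x$. For $c\le x^{1/2}$, Lemma \ref{lem:landau} shows that the number of admissible $q\le x/c$ is $O(F_r(x)/c)$, uniformly in $c$. For fixed $c$, this number is at most $(1+o(1))F_r(x)/c$ if $c\in\Cc_k$, and it is $o(F_r(x))$ otherwise. By dominated convergence,
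\[ \limsup_{x\to\infty}\frac{N_k(x)}{F_r(x)}\le\sum_{\substack{c\in\Cc_k\\ c\text{ sporadic}}}\frac1c<\infty. \]

For the lower bound, fix $z$. Consider the products $cq\le x$ in which $c\in\Cc_k$, $c\le z$, and $q$ is a product of $r$ distinct primes exceeding $z$. These products are distinct, and they are $k$-near-perfect by \eqref{eq:iterate}. The condition that the primes exceed $z$ excludes only $o(F_r(x))$ values of $q$. (This is clear for $r=1$, and for $r>1$ it follows from Lemma \ref{lem:landau} with $r-1$ in place of $r$.) Hence
\[ \liminf_{x\to\infty}\frac{N_k(x)}{F_r(x)}\ge\sum_{c\in\Cc_k,\ c\le z}\frac1c. \]
Now let $z\to\infty$.
\end{proof}

\begin{rmk} The constants for $k\le11$ are computed in \cite{CCEKLM}. Suppose that $k\ge12$, and put $R:=2^r-1$, so that $R\ge3$ and $4R\le k\le8R+3$. If $c\in\Cc_k$, then $\tau(c)\le9$. Equality would force $c$ to be both perfect and a square, which is impossible because a square has an odd divisor sum. So $\tau(c)\le8$. The numbers $c$ with $\tau(c)\le8$ and $h(c)\ge2$ are
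\[ 6,\ 12,\ 18,\ 20,\ 24,\ 28,\ 40,\ 54,\ 56,\ 70,\ 88,\ 104,\quad\text{and}\quad 6p\ \ (p\ge5). \]
Here $70$ is not pseudoperfect, and $\kappa(6p)=4$ for $p\ge13$. Computing $\kappa$ for the others (cf.\ \cite[\S2]{CCEKLM}) gives the following complete description of $\Cc_k$.
\begin{center}
\begin{tabular}{l|l}
$c$ & condition for $c\in\Cc_k$\\ \hline
$6$ & $k\ge4R$\\
$28$ & $k\ge6R$\\
$12,\ 18,\ 20$ & $k\ge6R+1$\\
$24,\ 40,\ 56,\ 88,\ 104$ & $k\ge8R+1$\\
$30,\ 54,\ 66$ & $k\ge8R+2$\\
$42$ & $k=8R+3$
\end{tabular}
\end{center}
\end{rmk}

\section{Proof of Theorem \ref{thm:strong}}

We use Saias's upper bound for integers with dense divisors \cite[Th\'eor\`eme 1]{Sa}.

\begin{lem}\label{lem:saias} Uniformly for $2\le L\le x$, the number of $n\le x$ with $p_{i+1}\le Ln_i$ for all $0\le i<\ell$ is $\ll x\log L/\log x$. \end{lem}

\begin{proof}[Proof of Theorem \ref{thm:strong}] Let $n\le x$, and let $S$ be a set of divisors of $n$ that is closed under $d\mapsto n/d$ and has sum $2n$. By symmetry, $\sum_{d\in S}1/d=2$.

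Let $0\le i<\ell$, and put $a:=n_i$. If $d\mid a$, then $n/d$ is a multiple of $p_{i+1}$, and so does not divide $a$. Hence some element of $S$ does not divide $a$. It follows that
\[ \sum_{d\in S,\ d\nmid a}\frac1d=2-\sum_{d\in S,\ d\mid a}\frac1d \]
is a positive integer multiple of $1/a$. The left side is at most $h(n)-h(a)=h(a)(h(n/a)-1)$. Therefore
\[ h(n/a)\ge1+\frac1{\sigma(a)}>\exp\Big(\frac1{2\sigma(a)}\Big). \]
The inequality \eqref{eq:rough} holds for every $n$, and comparing the two bounds yields
\begin{equation}\label{eq:strong} p_{i+1}\le2\omega(n)\sigma(n_i)\qquad(0\le i<\ell). \end{equation}

Since $\sum_{n\le x}2^{\omega(n)}\le\sum_{n\le x}\tau(n)\ll x\log x$, the number of $n\le x$ with $\omega(n)>3\log\log x$ is
\[ \ll x(\log x)^{1-3\log2}\ll x/\log x. \]
For the other $n$, we insert the bound $\sigma(n_i)\ll n_i\log\log x$ \cite[Theorem 323]{HW} into \eqref{eq:strong}. This shows that $p_{i+1}\le(\log\log x)^3n_i$ for all $i<\ell$, once $x$ is large. The theorem now follows from Lemma \ref{lem:saias} with $L=(\log\log x)^3$.
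\end{proof}

\begin{thebibliography}{99}

\bibitem{APP} A.~Anavi, P.~Pollack, and C.~Pomerance, \emph{On congruences of the form $\sigma(n)\equiv a\pmod n$}, Int. J. Number Theory \textbf{9} (2013), 115--124.

\bibitem{CCEKLM} P.~Cohen, K.~Cordwell, A.~Epstein, C.-H. Kwan, A.~Lott, and S.~J. Miller, \emph{On near-perfect numbers}, Acta Arith. \textbf{194} (2020), 341--366; arXiv:1610.04253.

\bibitem{HW} G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, Oxford, 2008.

\bibitem{Pol} P.~Pollack, \emph{On the greatest common divisor of a number and its sum of divisors}, Michigan Math. J. \textbf{60} (2011), 199--214.

\bibitem{PS} P.~Pollack and V.~Shevelev, \emph{On perfect and near-perfect numbers}, J. Number Theory \textbf{132} (2012), 3037--3046.

\bibitem{Pom} C.~Pomerance, \emph{On composite $n$ for which $\varphi(n)\mid n-1$, II}, Pacific J. Math. \textbf{69} (1977), 177--186.

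\bibitem{Sa} E.~Saias, \emph{Entiers \`a diviseurs denses 1}, J. Number Theory \textbf{62} (1997), 163--191.

\bibitem{Si} W.~Sierpi\'nski, \emph{Sur les nombres pseudoparfaits}, Mat. Vesnik \textbf{2 (17)} (1965), 212--213.

\bibitem{Te} G.~Tenenbaum, \emph{Sur un probl\`eme de crible et ses applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 1--30.

\bibitem{WZ} A.~Wang and J.~Zelinsky, \emph{Strongly pseudoperfect numbers}, preprint (2026), arXiv:2609.36068.

\bibitem{Wi} E.~Wirsing, \emph{Bemerkung zu der Arbeit \"uber vollkommene Zahlen}, Math. Ann. \textbf{137} (1959), 316--318.

\end{thebibliography}

\end{document}
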